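# Chaos and its amplitude threshold in a pendulum forced by a magnetic excitation with position-dependent phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a magnetic pendulum whose coil current has a phase proportional to the angle, with coefficient $p$. Chaos in this system has been reported from simulations and experiments. We prove it for the full model, including Stribeck friction. For the measured mechanical parameters, the Poincaré map has topological entropy at least $\ln 3$ whenever $|p|\ge1.4$, the excitation amplitude is at least $150$ and the frequency is at most $0.72$. We also find a sharp threshold. If the amplitude exceeds the linear stiffness, strong phase feedback produces chaos at every frequency. Below that value, slow excitation cannot sustain any motion, whatever the feedback. Finally, we determine the limiting size of the attractor as $|p|\to\infty$. No computer assistance is used.

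## 1 Introduction

Many mechatronic devices time the current in a coil by the position of the part that the coil drives. A magnet swinging over a coil is one of the simplest systems in which this feedback can be examined.

For a current with constant phase, Wijata et al. [4] analyzed one-sided oscillations of such a pendulum, and Nana et al. [5] found periodic and chaotic responses in two models of the magnetic torque. Krylosova et al. [3] made the phase of the force on a linear oscillator depend on the displacement and observed chaos. Polczyński, Bednarek and Awrejcewicz [1] carried this idea over to the magnetic pendulum. They charted its regimes at the frequencies $\Omega=0.664$ and $0.700$, and followed a period-doubling sequence at $p=1.423$ for amplitudes $183<A_0<185.6$. Polczyński and Awrejcewicz [2] later reported coexisting attractors and fractal basin boundaries. The evidence for chaos in these works is numerical or experimental.

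Proofs of chaos exist for related oscillators. Gedeon et al. [6] treated slowly varying Hamiltonian systems, and Enciso et al. [7] split a separatrix with a rapidly oscillating perturbation. Capiński et al. [8] gave computer-assisted proofs for the driven pendulum. The unforced system considered here has no separatrix, and its friction is not assumed to be asymptotically small.

This study has two aims. The first is to prove chaos in an explicit parameter region that contains the period-doubling window of [1] (Theorem 1). The second is to determine the amplitude above which phase feedback creates chaos at every frequency (Theorem 2). To our knowledge these are the first proofs of chaos for this model with $p\neq0$.

We use Ważewski's exit-time argument and the path-stretching approach to horseshoes [9–11]. Theorem 2 was suggested by capture into resonance, in which a wave traps and transports a particle; see Neishtadt [12]. The corrected energies in Section 5 come from the usual first step of averaging.

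## 2 Physical system

The pendulum of [1, 2] carries a permanent magnet and is attached to its frame by an elastic element. A coil beneath it alternately attracts and repels the magnet. The dimensionless parameters identified in [2, Table 1] are:

| $\alpha$ | $\beta$ | $\gamma$ | $\delta$ | $\zeta$ | $\nu$ | $\sigma$ |
|---|---|---|---|---|---|---|
| 0.33220 | 0.03431 | 7.46857 | 0.01443 | 0.04492 | −2.33268 | 7.34449 |

We call these the measured values. No new experiments or simulations are reported.

## 3 Mathematical modeling

With dimensionless angle $y$ and time $x$, the equation of motion in [1] is

$$y''+F(y')+G(y)=h(y)\sin(\Omega x+py),\tag{1}$$

where

$$F(v)=\beta v+(\delta+\zeta e^{\nu v^2})\tanh\sigma v,\qquad G(y)=\alpha y+\gamma\sin\frac y\gamma,\qquad h(y)=A_0ye^{-y^2}.$$

We assume $A_0,\Omega,\beta>0$, $\ \delta,\zeta,\sigma\ge0$, $\ \nu\le0$, $\ \alpha\ge1/4$ and $\gamma\ge3$. The substitution $y\to-y$ reverses the sign of $p$, so proofs are given for $p\ge0$. Put

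$$A_*=1+\alpha,\qquad b=\beta+(\delta+\zeta)\sigma,\qquad \alpha_0=\alpha-0.22 .$$

Then $\beta\le F(v)/v\le b$ and $\alpha_0\le G(y)/y\le A_*$. The measured values give $A_*=1.3322$ and $b<0.4703$.

The derivative of $(\sin s)/s$ has modulus at most $|s|/3$. Hence for $y>0$ the logarithmic derivative of $G/h$ is at least $2y-y/(3\gamma^2\alpha_0)>0$, and $G/h$ increases from $A_*/A_0$ to infinity. If $A_0>A_*$, let $L$ be the unique positive root of

$$A_0Le^{-L^2}=\alpha L+\gamma\sin(L/\gamma).\tag{2}$$

Otherwise let $L=0$. Thus $|h|>|G|$ for $0<|y|<L$, and $|h|<|G|$ for $|y|>L$.

Write $v=y'$, $U(y)=\int_0^yG$ and $E=v^2/2+U(y)$. For small $c>0$, the function $V=E+cyv$ is comparable to $y^2+v^2$. Along unforced motions,

$$V'\le-(\beta-c)v^2+cb|yv|-c\alpha_0y^2,\tag{3}$$

which is negative definite. Since $h$ is bounded, Eq. (1) has a compact absorbing set independent of $p$.

Let $P$ be the Poincaré map over the period $T=2\pi/\Omega$. Its global attractor consists of the states of solutions bounded on $\mathbb R$. By *chaos* we mean positive topological entropy on a compact invariant set. By Katok's theorem, for a smooth surface diffeomorphism every neighbourhood of such a set contains a hyperbolic horseshoe [13, Supplement]. A horseshoe contains infinitely many periodic orbits and persists, with its entropy, under $C^1$-small perturbations.

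**Proposition 1.** *All solutions of (1) tend to rest in each of the following cases:*

1. *$A_0<A_*$, $p$ is arbitrary, and $\Omega$ is below a positive bound independent of $p$;*
2. *$p=0$, $A_0$ is arbitrary, and $\Omega$ is sufficiently large.*

*Proof.* In case 1, $|h|\le k|G|$ with $k=A_0/A_*<1$. The function $W=\int_0^yh(s)\sin(\Omega x+ps)\,ds$ therefore satisfies $|W|\le kU$ and $|W_x|\le\Omega U$. For small $c$, $V-W$ is comparable to $y^2+v^2$, and

$$(V-W)'\le-(\beta-c)v^2+cb|yv|-\big[c(1-k)\alpha_0-\Omega A_*/2\big]y^2.$$

This is negative definite if first $c$ and then $\Omega$ are taken small.

In case 2, put $z=v+\Omega^{-1}h(y)\cos\Omega x$. Since $F$ and $h$ are globally Lipschitz and $h(0)=0$, the pair $(y,z)$ obeys the unforced equations up to terms $O((|y|+|z|)/\Omega)$. By (3), $V(y,z)$ decays exponentially for large $\Omega$. ∎

## 4 Chaos at the experimental parameters

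**Theorem 1.** *Let*

$$|p|\ge1.4,\qquad A_0\ge\max\{110A_*,\ (26b)^2,\ (17\Omega)^2\},$$

*and put $N=\lfloor\sqrt{A_0}/(5\Omega)\rfloor\ge3$. For every sequence $(n_j)_{j\in\mathbb Z}$ in $\{1,\dots,N\}$, Eq. (1) has a solution with $|py|\le\pi$ that has exactly $2n_j-1$ zeros in each interval*

$$\pi-0.2<\Omega x-2\pi j<2\pi+0.2 .$$

*The topological entropy of $P$ is at least $\ln N$.*

For the measured values, the amplitude condition holds whenever $A_0\ge150$ and $\Omega\le0.72$. Throughout the window $p=1.423$, $\Omega=0.664$, $183<A_0<185.6$ of [1], the entropy is at least $\ln4$. This includes the amplitudes at which the simulated response is periodic.

**Change of variables.** Put $u=py$, $t=\Omega x-\pi$ and $\mu=\sqrt{A_0}/\Omega\ge17$. Eq. (1) becomes

$$\ddot u+B\dot u+\mu^2qu=0,\qquad q=\kappa(u)+g(u)\sin(t+u).\tag{4}$$

Here $B=F(y')/(\Omega y')$, $\kappa=G(y)/(A_0y)$ and $g=e^{-u^2/p^2}$. We use only the bounds

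$$|B|\le\mu/26,\qquad0<\kappa\le1/110,\qquad e^{-u^2/1.96}\le g\le1.\tag{5}$$

The reversed function $\tilde u(t)=-u(\pi-t)$ solves (4) with the opposite sign of $B$. Lemmas 1–3 below therefore apply to $\tilde u$ as well.

Consider three segments of slope $-1/2$ in the $(t,u)$ plane:

$$\begin{aligned}\ell_-&:\ u=-(\pi+t)/2,&&-\pi/2\le t\le\pi/2,\\ \ell_0&:\ u=-t/2,&&-\pi/2\le t\le-0.2,\\ \ell_+&:\ u=\pi-t/2,&&1\le t\le\pi/2.\end{aligned}$$

Let $D$ be the closed region between $\ell_-$ and $\ell_0$ for $-\pi/2\le t\le-0.2$. On $[-0.2,\pi/2]$ introduce Prüfer coordinates

$$u=-\rho\sin\vartheta,\qquad\dot u=-\mu\omega\rho\cos\vartheta,\qquad\omega(t)=\sqrt{\max(\sin t,1/4)}.$$

Zeros of $u$ correspond to $\vartheta\in\pi\mathbb Z$, and these values are crossed only upward. Set $\rho_0=0.04e^{-0.067\mu}$. The next three lemmas are proved in Appendix A.

**Lemma 1.** *A solution tangent to one of the three segments has $u\ddot u>0$ there. Hence a solution that reaches a segment from the side of $u=0$ crosses it transversally.*

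**Lemma 2.** *If $u\le0$ and $\dot u\le0$ at $t=-0.2$, then $u<2$ for $-0.2\le t\le1$, as long as the solution has not crossed $\ell_-$.*

**Lemma 3.** *(a) A solution that stays in $D$ up to $t=-0.2$, and has $u\dot u=0$ at that time, satisfies $|u|<0.05$ on $[-0.2,\pi/2]$ and $\rho(\pi/2)<\rho_0$.*

*(b) A nonzero solution with $\rho(\pi/2)\le\rho_0$ satisfies $\vartheta(\pi/2)-\vartheta(0.7)>2\mu/3$.*

**The horseshoe.** Take $P$ to be the map from $t=-\pi/2$ to $t=3\pi/2$. In the strip $\Sigma=\{(u,\dot u):|u|\le\pi/4\}$, define

$$E_\pm=\{u=\pm\pi/4,\ \pm(\dot u+\tfrac12)\ge0\},\qquad I_\pm=\{u=\pm\pi/4,\ \pm(\dot u+\tfrac12)\le0\}.$$

A path or continuum in $\Sigma$ is *horizontal* if it joins $E_-$ to $E_+$, and *vertical* if it joins $I_-$ to $I_+$. The reversal $(u,\dot u)\mapsto(-u,\dot u)$ exchanges the two kinds.

Let $K_n$ consist of the points of $\Sigma\cap P^{-1}\Sigma$ whose solutions satisfy the following:

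- $|u|\le\pi$ on $[-\pi/2,3\pi/2]$, and $\rho(\pi/2)\ge\rho_0$;
- $u\le0$, $\dot u\le0$ at $t=-0.2$, and $u\ge0$, $\dot u\le0$ at $t=\pi+0.2$;
- $u$ has exactly $2n-1$ zeros in $(-0.2,\pi+0.2)$.

Zeros are simple, and the sign conditions prevent them from entering through the endpoints. The bound on $u$ and Eq. (4) also bound $\dot u$. Hence the sets $K_n$ are compact and pairwise disjoint.

**Lemma 4.** *For every horizontal path $\mathcal H$, vertical path $\mathcal V$ and $1\le n\le N$, the set $P(\mathcal H\cap K_n)$ meets $\mathcal V$.*

*Proof. Step 1: selecting a subpath.* Parametrize $\mathcal H$ by $s$, starting on $E_-$. By Lemma 1, the point at which the solution leaves $D$ depends continuously on $s$. This point moves from $\ell_-$ to $\ell_0$, so it must traverse the side $t=-0.2$.

Let $s_0$ be the last parameter with exit point on $\ell_-$. That solution meets $\ell_-$ at $t=-0.2$, with $u<0$ and $\dot u<-1/2$. Let $s_1>s_0$ be the first subsequent parameter with $u\dot u=0$ at $t=-0.2$. For $s\in[s_0,s_1]$, the solution stays in $D$ and has $u\le0$, $\dot u\le0$ at $t=-0.2$.

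*Step 2: a spiral.* Continue these solutions until they meet $\ell_-$ or $\ell_+$, or until $t=\pi/2$. By Lemma 2, those still running at $t=1$ lie below $\ell_+$. By Lemma 1, the stopping time $\tau(s)$ is therefore continuous. Define

$$\Gamma(s)=\begin{cases}(\pm3\pi/4,\ \dot u(\tau))&\text{if the solution meets }\ell_\pm,\\ (u(\pi/2),\ \dot u(\pi/2))&\text{otherwise.}\end{cases}$$

This is a continuous curve in $|u|\le3\pi/4$. On the left edge of this strip it has $\dot u<-1/2$, and on the right edge it has $\dot u>-1/2$.

Use the coordinates $(\rho,\vartheta)$ of time $\pi/2$ in this plane. By Lemma 3(a), $\Gamma(s_1)$ lies in $\rho<\rho_0$. Cut the curve at its first point on $\rho=\rho_0$. The remaining solutions are nonzero, and we normalize $\vartheta(-0.2)\in[0,\pi/2]$.

This gives a continuous lift of the angle of $\Gamma$. For a solution that meets $\ell_\pm$, take the value lying in the same interval $(j\pi,(j+1)\pi)$ as $\vartheta(\tau)$. The lifted angle starts in $(0,\pi)$. It ends above $2\mu/3$, by Lemma 3(b) and because $\vartheta(0.7)\ge0$.

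Extend the curve from $\Gamma(s_0)$ by a ray going left at constant $\dot u$, as far as a large circle $\rho=R$. The angle stays in $(0,\pi)$ on this ray.

*Step 3: matching.* Apply the same construction to the reversed equation and the mirror image of $\mathcal V$, and call the resulting angle $\tilde\vartheta$. Reflect the new curve back, and lift it with angle $2\pi n-\tilde\vartheta$.

On $\rho=R$, the first curve has angle below $\pi$ and the second has angle above $\pi$. On $\rho=\rho_0$, the first has angle above $2\mu/3$. The second has angle below $2\pi n-2\mu/3<2\mu/3$, since $n\le\mu/5$. The lifted curves join the two edges of $\mathbb R\times[\rho_0,R]$ in opposite orders, so they intersect.

The two rays lie on opposite sides of the strip $|u|\le3\pi/4$. On each edge of that strip, the two curves have opposite signs of $\dot u+1/2$. The intersection therefore lies in $|u|<3\pi/4$, where both points are true states at $t=\pi/2$.

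The two half-solutions join into one solution from $\mathcal H$ to $\mathcal V$, with $|u|\le\pi$. In $(-0.2,\pi+0.2)$ its angle crosses exactly the multiples $\pi,2\pi,\dots,(2n-1)\pi$. Its initial point thus belongs to $K_n$. ∎

*Proof of Theorem 1.* Every neighbourhood in $\Sigma$ of a horizontal continuum $\mathcal C$ contains a horizontal path. By Lemma 4 and compactness, $P(\mathcal C\cap K_n)$ meets every vertical path.

We use the classical crossing lemma (see [11]): a closed subset of a topological rectangle that meets every path joining two opposite sides contains a continuum joining the other two sides. Apply it to $\Sigma\cap\{|\dot u|\le M\}$, with $M$ so large that $P(K_n)$ misses the top and bottom edges. Attach the top edge to $I_-$ and the bottom edge to $I_+$. It follows that $P(\mathcal C\cap K_n)$ contains a horizontal continuum.

By induction, every finite itinerary through $K_1,\dots,K_N$ is realized. By compactness, so is every two-sided itinerary. The itinerary map sends the compact invariant set $\bigcap_{j\in\mathbb Z}P^{-j}(K_1\cup\dots\cup K_N)$ continuously onto the full shift on $N$ symbols. This proves both assertions. ∎

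## 5 Magnetic pendulum under strong phase feedback

**Theorem 2.** *Fix $A_0,\Omega>0$, and suppose that the free pendulum is underdamped, $b<2\sqrt{A_*}$.*

1. *The largest value of $|y|$ attained by solutions bounded on $\mathbb R$ tends to $L$ as $|p|\to\infty$.*
2. *If $A_0>A_*$, there are $p_0,c>0$ such that $P$ has entropy at least $c$ for all $|p|\ge p_0$.*
3. *If $A_0>A_*$ and $0<a_0<L$, then for all large $|p|$ there is a compact invariant set of positive entropy whose solutions reach $|y|\ge a_0$ in every time interval of length $C|p|$. The constant $C$ does not depend on $p$.*

By Proposition 1(1), the value $A_*=1+\alpha$ is sharp: it is the infimum of the amplitudes at which phase feedback can produce chaos at every frequency. By Proposition 1(2), the feedback is essential, since at high frequencies the same pendulum with $p=0$ always comes to rest.

We prove part 3 for a wider class of oscillators.

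**Proposition 2.** *Let $F,G,h$ be smooth functions with bounded first derivatives. Let $F$ and $G$ be odd and positive on $(0,\infty)$, with $0<F'(0)<2\sqrt{G'(0)}$. Suppose that $|h|>|G|$ for $0<|y|<L$. Then conclusion 3 holds for Eq. (1), for every $\Omega>0$ and $0<a_0<L$.*

Taking $F,G$ linear and $h$ constant gives the controlled-phase oscillator of [3]. When underdamped, it is therefore chaotic for large $|p|$ at every nonzero amplitude and frequency.

The mechanism is as follows. The forcing is a wave travelling at velocity $-\Omega/p$. The pendulum can balance near a crest of the wave potential and ride with it, or fall off and swing almost freely to the other side. The moment of falling is a free choice.

**Free swings.** The origin is a focus of the unforced equation. Hence the free motion from $(-a,0)$ crosses $y=0$ and next stops at a point $r(a)\in(0,a)$. The function $r$ is continuous. It is increasing because trajectories do not cross.

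**Crests and strips.** Put

$$\varepsilon=1/p,\qquad\varphi=\Omega x+py,\qquad w=\varepsilon\varphi'=v+\varepsilon\Omega,$$

$$\Pi=\varepsilon(|h|-h\cos\varphi)\ge0,\qquad Y=w^2/2-\Pi .$$

The oscillating force cancels on differentiation. Wherever $h\ne0$,

$$Y'=-w\,[F(v)+G(y)]-\frac{h'}{h}\,v\,\Pi.\tag{6}$$

Here $h'=dh/dy$. The last term equals $-\varepsilon vh'(\operatorname{sgn}h-\cos\varphi)$, so it is $O(\varepsilon)$ on bounded sets.

A *crest* is a line $\varphi=\varphi_c$, on one side of $y=0$, on which $h\cos\varphi_c=|h|$. Its *strip* is $\varphi_c-\pi/2\le\varphi\le\varphi_c$ if $y<0$, and $\varphi_c\le\varphi\le\varphi_c+\pi/2$ if $y>0$. Each strip has width $O(\varepsilon)$ in $y$ and moves left at speed $\varepsilon\Omega$.

When $w=0$, the acceleration on the crest is $-G+O(\varepsilon)$. On the other edge it is $(|h|-|G|)\operatorname{sgn}y+O(\varepsilon)$. For $|y|$ in a compact subset of $(0,L)$ and small $\varepsilon$, both point out of the strip. Exit times from a strip are therefore continuous.

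A solution that has stayed in a strip for a time $\sqrt\varepsilon$ has $|w|\le C_0\sqrt\varepsilon$, for a fixed $C_0$. Indeed, the mean value theorem gives $|w|\le\frac\pi2\sqrt\varepsilon$ at some instant of that interval, and $|w'|\le C(1+|w|)$.

**Lemma 5.** *Let $J\subset(0,L)$ be compact. Suppose that at time $\xi$ a solution is on a crest, with $|y|=a\in J$, $|w|\le C_0\sqrt\varepsilon$ and $wy\le0$. For small $\varepsilon$ there is $\tau>\xi$ such that $Y>0$ on $(\xi,\tau)$ and $Y(\tau)=0$. The time $\tau$ depends continuously on the data, $\tau-\xi$ is uniformly bounded, and*

$$y(\tau)=-r(a)\operatorname{sgn}y(\xi)+o(1)$$

*uniformly as $\varepsilon\to0$.*

*Proof.* Take $y(\xi)=-a$; the other case is the same with signs reversed. If $w(\xi)>0$, then $Y(\xi)>0$. If $w(\xi)=0$, then $w'(\xi)>0$ and $\Pi=O((x-\xi)^4)$. In both cases $Y$ and $w$ are positive just after $\xi$.

While $Y>0$, put $z=\sqrt{2Y}$. Then

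$$0<z\le w\le z+O(\sqrt\varepsilon),\qquad \Pi\le w^2/2 .$$

In fixed small neighbourhoods of $(y,w)=(-a,0)$ and $(r(a),0)$, the ratio $h'/h$ is bounded and $G$ dominates the other terms of $Y'/w$ in (6). Hence $z'\ge c$ in the first neighbourhood and $z'\le-c$ in the second, for some $c>0$.

Fix a small $d>0$. Within time $d/c$, $z$ rises to $d$ and $y$ moves by $O(d^2)$. While $z\ge d/2$, Eq. (6) gives

$$y'=z+O(\sqrt\varepsilon),\qquad z'=-F(z)-G(y)+O(\sqrt\varepsilon),$$

with constants depending on $d$. So $(y,z)$ follows a free swing starting within $O(d)$ of $(-a,0)$. In bounded time it returns to $z=d$, at $y=r(a)+O(d)+o(1)$. Then $z$ falls to zero within time $d/c$. Since $d$ is arbitrary, the estimates follow.

It remains to check continuity. For nearby data, $Y$ cannot vanish in the first neighbourhood after departure, nor on a compact subinterval of $(\xi,\tau)$. If $w(\tau)>0$, then $Y'(\tau)<0$, so nearby solutions have a zero of $Y$ near $\tau$. If $w(\tau)=0$, the solution is on a crest and $w'(\tau)<0$. Nearby solutions then have $w=0$, and hence $Y\le0$, at a time near $\tau$. ∎

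A *departure family over $J$* is a continuous family of solutions, parametrized by a closed interval, that leave one crest at continuously varying times as in Lemma 5, with $|y(\xi)|$ ranging over $J$.

**Lemma 6.** *Let $J,J'\subset(0,L)$ be nondegenerate compact intervals, and let a departure family over $J$ be given. Suppose that $J'$ lies strictly below $r(J)$ if the family departs from $y<0$, and strictly above $r(J)$ if it departs from $y>0$. For small $\varepsilon$, a subfamily arrives in one strip on the opposite side and stays there until it becomes a departure family over $J'$. This takes time $O(p)$, and the strip can be chosen independently of $J'$.*

*Proof.* At departure, $\Omega\xi=\varphi_c-py(\xi)$. By Lemma 5, the phase on arrival is

$$\varphi(\tau)=\varphi_c-p\,[a+r(a)+o(1)]\operatorname{sgn}y(\xi).$$

This is continuous along the family and varies by more than $4\pi$ when $p$ is large. We can therefore choose a subfamily whose arrival points cross one strip from its crest to its other edge, staying inside it.

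On arrival $w^2/2=\Pi$. So $w=0$ at the crest, while at the other edge $w$ is nonzero and points outward. The two extreme solutions thus leave immediately, through opposite edges.

By the assumption on $J'$, the strip reaches $|y|\in J'$ a time of order $p$ after all the arrivals. Truncate the strip slightly after it has passed $J'$. In the $(x,y)$ plane, the exit point moves continuously from the crest to the other edge. It must therefore run along the crest through all times from the last arrival to the truncation. A subinterval of parameters gives exactly the exits with $|y|\in J'$. These solutions have stayed in the strip long enough to satisfy $|w|\le C_0\sqrt\varepsilon$, and $wy\le0$ at the exit. ∎

*Proof of Proposition 2.* Choose

$$a_0<a_1<a_2<a_3<a_4<L,\qquad 0<c_1<c_2<r(a_1),$$

and set $J_1=[a_1,a_2]$, $J_2=[a_3,a_4]$ and $J_0=[c_1,c_2]$. By Lemma 6, a left departure family over $J_1$ or $J_2$ contains a right departure family over $J_0$. Since $r(c_2)<a_1$, the latter contains two left departure families from one and the same strip, one over $J_1$ and one over $J_2$.

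Start with the solutions that have $w=0$ on a left crest, with $|y|\in J_1$. Nested parameter intervals give a solution for every infinite sequence of choices between $J_1$ and $J_2$. Each cycle lasts at most $Cp$. After a shift by a multiple of $T$, we may suppose that $x=0$ lies between the first arrival on the left and the next departure.

For $x\ge0$ these solutions stay in a fixed compact set. After enlarging $C$, they reach $y\le-a_0$ in every interval of length $Cp$. The initial states of all solutions with these two properties form a compact forward invariant set $\Lambda^+$.

Consider two sequences at their first difference. One solution leaves the common strip from $J_1$ and reaches $y>0$ in bounded time. The other is then still in the strip, with $y<-a_0$. By uniform continuity of the flow, their states differ by a fixed positive amount at the preceding multiple of $T$.

This gives $2^n$ separated orbits within $O(pn)$ iterates. So $P$ has positive entropy on $\Lambda^+$, and hence on the invariant set $\bigcap_{j\ge0}P^j\Lambda^+$. ∎

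*Proof of Theorem 2.* Part 3 is Proposition 2.

For part 2, apply Proposition 2, with $L=1$, to

$$z''+bz'+A_*z=A_0z\sin(\Omega x+p_1z).\tag{7}$$

For some fixed $p_1$, this equation has a hyperbolic horseshoe by Katok's theorem. Under the substitution $z=(p/p_1)y$, Eq. (1) converges to (7) as $p\to\infty$, with all derivatives and uniformly on compact sets. The horseshoe and its entropy therefore persist for all large $p$.

For part 1, the lower bound follows from part 3, or is trivial if $L=0$. For the upper bound, put $Z=w^2/2+U(y)+\varepsilon h\cos\varphi$. On the absorbing set, $Z=E+O(\varepsilon)$ and

$$Z'=-wF(v)-\varepsilon\Omega G+\varepsilon h'v\cos\varphi\le-\beta v^2+O(\varepsilon).\tag{8}$$

Fix $\eta>0$. On any unit time interval where $E\ge U(L)+\eta$, the integral $\int v^2dx$ has a positive lower bound independent of $p$. Otherwise, since $v'$ is bounded, $v$ would tend uniformly to zero along a sequence of such intervals. Then $|y|$ would exceed $L$ by a fixed amount, and $|v'|\ge|G|-|h|-|F|$ would be bounded away from zero. This is a contradiction.

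For small $\varepsilon$, Eq. (8) now shows that $Z$ drops by a fixed amount on every such interval. A solution bounded on $\mathbb R$ therefore has $E<U(L)+\eta$ at arbitrarily early times. During any excursion above this level, $Z$ exceeds its initial value by at most $O(\varepsilon)$. Hence $U(y)\le E\le U(L)+\eta+O(\varepsilon)$ at all times, which proves part 1. ∎

## 6 Concluding remarks

The chaos reported in [1] has a rigorous counterpart on an unbounded parameter region that includes the published period-doubling window. Strong phase feedback produces chaos at every frequency as soon as $A_0>1+\alpha$. In the same limit the size of the attractor is given by Eq. (2), independently of the frequency and the friction. For the measured values and $A_0=184$, this gives $L\approx2.22$, or about $17^\circ$.

We have not proved that the chaotic sets attract, so they may appear only as transients, and we have not proved the period-doubling cascade. The bound $p_0$ in Theorem 2 is not explicit. For $A_0<1+\alpha$, small-amplitude chaos at particular frequencies is not excluded.

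## Appendix A

**Proof of Lemma 1.** On each segment, $s=|u|$ lies in $[0.1,\pi-0.5]$ and $\sin(t+u)=-\sin s$. At a tangency $|\dot u|=1/2$, so (4) and (5) give

$$\mu^{-2}\ddot u\operatorname{sgn}u\ge s\big(e^{-s^2/1.96}\sin s-\tfrac1{110}\big)-\tfrac1{52\mu}.$$

The function $e^{-s^2/1.96}\sin s$ is log-concave. It exceeds $0.099$, $0.5$ and $0.0136$ at $s=0.1$, $1$ and $\pi-0.5$, respectively. The first term on the right therefore exceeds $0.008$ on $[0.1,1]$ and $0.004$ on $[1,\pi-0.5]$. The second is below $0.0012$. ∎

**Proof of Lemma 2.** Suppose that $u$ first reaches $2$ at $t_2\le1$. We have $q>0$ for $0.2\le u\le2$ and $-0.2\le t\le1$, so $\dot u>0$ just before $t_2$. Let $t_1\ge-0.2$ be the last earlier zero of $\dot u$. Then $\ddot u(t_1)\ge0$, which forces $u(t_1)<0.2$. Also $u(t_1)\ge-(\pi+1)/2>-2.08$.

On this swing, $K=\dot u^2/(2\mu^2)$ starts from zero and satisfies

$$\frac{dK}{du}\le-qu+\frac{\sqrt{2K}}{26}.$$

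The positive part of $-qu$ contributes at most

$$\int_0^1s\sin(1-s)\,ds+\frac{2.08^2}{220}+\int_0^{0.2}s(0.2-s)\,ds<0.18 .$$

Hence $K_{\max}\le0.18+\frac{4.08}{26}\sqrt{2K_{\max}}$. It follows that the right-hand side, which bounds all positive contributions, is below $0.31$.

For $0.3\le u\le2$ we have

$$qu\ge ue^{-u^2/1.96}S(u),\qquad S(u)=\min\{\sin(u-0.2),\sin(u+1)\}.$$

The factor $ue^{-u^2/1.96}$ is at least $1/4$ on $[0.3,2]$ and at least $1/2$ on $[0.7,1.4]$. The negative contribution therefore has modulus at least

$$\frac14\Big(\int_{0.3}^2S+\int_{0.7}^{1.4}S\Big)=\frac{\cos0.1-\cos3+\cos0.5-\cos2.4-4\sin0.6}{4}>0.33 .$$

Thus $K(t_2)<0$, a contradiction. ∎

**Proof of Lemma 3.** Differentiating the Prüfer coordinates gives

$$\frac{\dot\rho}\rho=\frac\mu\omega(\omega^2-q)\sin\vartheta\cos\vartheta-\Big(B+\frac{\dot\omega}\omega\Big)\cos^2\vartheta,\tag{9}$$

$$\dot\vartheta=\mu\omega+\frac\mu\omega(q-\omega^2)\sin^2\vartheta+\Big(B+\frac{\dot\omega}\omega\Big)\sin\vartheta\cos\vartheta.\tag{10}$$

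Note that $\dot\omega\ge0$, and that $|q-\sin t|\le0.061$ when $|u|\le0.05$.

(a) We may assume that the solution is nonzero. In $D$ we have $g>0.33$ and $-\sin(t+u)\ge\sin0.1$, so $q<0$. By (4), $u\dot u$ can then cross zero only upward. Hence $a=|u|$ decreases on $[-\pi/2,-0.2]$, and $a\le\pi/4$. With this bound,

$$-q\ge m(t):=0.729\sin(|t|/2)-1/110 .$$

The function $m$ is decreasing. For $Q=\mu\sqrt m\,a-\dot a$, Eq. (4) therefore gives

$$\dot Q\le-\mu(\sqrt m-1/26)\,Q .$$

The function $\sqrt m$ is concave. At the two ends and the midpoint of $[-\pi/2,-0.2]$ it exceeds $0.7116$, $0.2523$ and $0.5506$, respectively, and it is everywhere below $0.712$. The trapezoidal rule gives

$$\int_{-\pi/2}^{-0.2}(\sqrt m-1/26)\,dt\ge0.7077-0.05273>0.6549 .$$

By the mean value theorem, $|\dot a|\le\mu\pi/4$ at some time in $[-\pi/2,-\pi/2+1/\mu]$. There $Q\le1.345\mu$, and so

$$Q(-0.2)\le1.345\,\mu\,e^{0.712}e^{-0.6549\mu}.$$

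Since $\sqrt{m(-0.2)}>1/4$ and $\omega(-0.2)=1/2$, we obtain

$$\rho(-0.2)\le4Q(-0.2)/\mu\le11e^{-0.6549\mu}.$$

While $|u|\le0.05$, Eq. (9) bounds the subsequent growth of $\ln\rho$ by $\mu$ times

$$\int_{-0.2}^{\pi/2}\Big(\frac{\omega^2-\sin t+0.061}{2\omega}+\frac1{26}\Big)dt\le0.1290+0.0575+0.0682=0.2547 .$$

The first number comes from $t\le\arcsin(1/4)$, where $2\omega=1$. The second comes from the remaining interval, using $\sin t\ge2t/\pi$. The third is the friction term.

Thus $\rho\le11e^{-0.4\mu}<0.05$, and the estimate continues up to $t=\pi/2$. Finally $11e^{-0.4\mu}<\rho_0$, because $e^{0.333\mu}\ge e^{5.66}>275$.

(b) On $[0.7,\pi/2]$ we have $\omega^2=\sin t$ and $\omega>0.8$, and the interval has length below $0.871$. Integrating (9) backward while $|u|\le0.05$ gives

$$\rho(t)<1.25\exp\Big[0.871\Big(\frac{0.061}{1.6}+\frac1{26}\Big)\mu\Big]\rho_0<0.05 .$$

So $|u|<0.05$ on the whole interval. Using $\omega\ge\sin t$ in (10), we find

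$$\vartheta(\tfrac\pi2)-\vartheta(0.7)\ge\mu\Big[\cos0.7-0.871\Big(\frac{0.061}{0.8}+\frac1{52}\Big)\Big]-\frac{\ln1.25}2>0.68\mu-0.12>\frac{2\mu}3 .\qquad∎$$
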